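\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
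\newcommand{\pto}{\xrightarrow{\ \Pp\ }}

\title[Projected spectra determine quadratic forms]{Projected spectra determine quadratic forms:\\ comparison and unconditional radial rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the sample covariance of $N$ independent copies of an arbitrary
random vector $x\in\R^p$, let $p/N\to c\in(0,\infty)$, and fix
$\alpha\in(0,1)$. We prove that the compressions of $S$ to all deterministic
subspaces of dimension $\lfloor\alpha p\rfloor$ share a limiting spectral
distribution if and only if, after one deterministic subspace of dimension
$o(p)$ is removed, $\|x\|^2/p$ converges in law and $x$ satisfies the radial
quadratic-form condition. The limit is then a radial Marchenko--Pastur law.
This removes the hypotheses from Xie's one-rank characterization and answers
the question of radius recovery for arbitrary tails.
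The result follows from a converse to the universality principle: two column
laws with tight spectra have the same projected spectra if and only if, off a
subspace of dimension $o(p)$, their quadratic forms have asymptotically the
same distributions. The proof combines a determinant formula for Gaussian
sketches, an exchange identity between the two samples, and analytic
continuation in the intensity of a Poisson sample.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take independent copies $x_1,\dots,x_N$ of a random vector $x\in\R^p$ and put
\[
 S=\frac1N\sum_{j=1}^Nx_jx_j^\T,\qquad R=\frac{\|x\|^2}p,\qquad
 p/N\to c\in(0,\infty).
\]
Limit theorems for the empirical spectral distribution (ESD) of $S$ usually
start from a law of large numbers for quadratic forms
\cite{MP,BZ,PP,Y14}. When the radius $R$ is allowed to fluctuate, the
appropriate law is the radial quadratic-form condition (RQC) of Xie
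\cite{Xie}:
\begin{equation}\label{eq:RQC}
 Q_x(P):=\frac{x^\T Px}{p}-R\,\frac{\Tr P}{p}\pto0
\end{equation}
for every deterministic sequence of orthogonal projections $P$. Together with
$R\Rightarrow\nu$, it makes the ESD converge to the radial Marchenko--Pastur
(MP) law $\mu_{c,\nu}$, whose Stieltjes transform solves
\begin{equation}\label{eq:RMP}
 \frac1{s(z)}+z=\int_0^\infty\frac{r\,\nu(\mathrm dr)}{1+crs(z)},
 \qquad \operatorname{Im}z>0 .
\end{equation}

\subsection{The inverse question}

To recover quadratic forms from spectra one must look at the compressions
$S_P$ of $S$ to the ranges of projections $P$; the spectrum of $S$ alone is not
enough (Example~\ref{ex:range}). Yaskov \cite[Theorem~3.3]{Y15} proved such a
converse for isotropic vectors and the ordinary MP law. Xie showed that a
single rank $\lfloor\alpha p\rfloor$ suffices, in two situations.
\begin{enumerate}[label=(\arabic*)]
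\item If $R\Rightarrow\nu$ is known, and the projected ESDs converge to
$\mu_{c\alpha,\nu}$ with this same $\nu$, then RQC holds
\cite[Theorem~2.3]{Xie}.
\item If subspaces of dimension $o(p)$ carry no energy, and either the common
projected limit has a finite second moment or $R^2$ is uniformly integrable,
then $R$ converges in law and RQC holds \cite[Theorem~2.4]{Xie}.
\end{enumerate}
Whether the radius can be recovered when the second moment is infinite is
\cite[Question~12.3]{Xie}.

Theorem~\ref{thm:radial} dispenses with all of these hypotheses. For an
arbitrary sequence of random vectors,
\[
 \left\{\begin{gathered}
 \text{the rank-}\lfloor\alpha p\rfloor\text{ projected ESDs}\\
 \text{have a common limit}
 \end{gathered}\right\}
 \iff
 \left\{\begin{gathered}
 \text{off a subspace of dimension }o(p),\\
 R\text{ converges in law and RQC holds}
 \end{gathered}\right\}.
\]
In particular, the answer to that question is affirmative
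(Corollary~\ref{cor:radius}). Both the size $o(p)$ of the exceptional subspace
and the range $0<\alpha<1$ are optimal.

\subsection{Comparison of two column laws}

A common projected limit means that $x$ and each of its deterministic
rotations $Ox$ have the same projected spectra. We therefore ask when two
arbitrary vectors $x,x'$ have the same projected spectra.
Theorem~\ref{thm:comparison} gives the answer whenever the spectra are tight:
exactly when, off a subspace of dimension $o(p)$, the variables $x^\T Bx/p$
and $x'^\T Bx'/p$ have asymptotically the same law for every bounded
$B\succeq0$. Neither vector needs to satisfy any concentration property.

The proof has three parts. First, projecting onto a suitably tilted Gaussian
subspace acts like adding a deterministic matrix $A$ to $S$. This shows that
the projected spectra determine the expected resolvents $\E(A+S)^{-1}$.
Second, if these agree for two independent samples $S,S'$, the samples
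contribute equally to $\Tr[(S+S')(A+S+S')^{-1}]$. This compares the quadratic
forms of $x$ and $x'$, but only in the random matrix $(A+S+S')^{-1}$.

The third part removes the random background $S+S'$. We Poissonize the samples
and give the well-behaved columns a variable intensity $u$. The comparison
holds for every $u\ge1$, since extra columns can be absorbed into $A$. Its
heat-kernel form is an entire function of $u$, with bounds independent of the
dimension, so it also holds at $u=0$. The heavy columns are left untouched
during this continuation and are discarded afterwards as a perturbation of
small rank. This order of operations is why no moments are needed.

\subsection{Context and organization}

From \cite{Xie} we quote only the forward theory, as stated in
Proposition~\ref{prop:forward}. Section~\ref{sec:statements} contains the
results and Section~\ref{sec:tight} the preliminaries.
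Sections~\ref{sec:resolvents}--\ref{sec:comparison} prove the comparison
theorem, and Section~\ref{sec:radial} deduces the radial statements.
Counterexamples and limitations are in Section~\ref{sec:examples}.
Section~\ref{sec:related} discusses earlier work and the origin of the tools.

\section{Main statements}\label{sec:statements}

\subsection{Setting and notation}

All objects depend on an index $n\to\infty$, usually suppressed, with
$p\to\infty$ and $p/N\to c\in(0,\infty)$. We fix $\alpha\in(0,1)$ and put
\[
 q=\lfloor\alpha p\rfloor,\qquad \beta=q/p,\qquad \tau=p^{-1}\Tr,\qquad
 \psi(r)=\frac r{1+r}.
\]
Vectors and matrices are real. Test matrices and projections are deterministic
unless stated otherwise, and a scalar also denotes that multiple of $I$. A
sequence of matrices is \emph{bounded} if its operator norms are, and
$\|\cdot\|_1$ is the trace norm. Projections are orthogonal, and $E\vee F$
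projects onto $\ran E+\ran F$. A sequence of projections is \emph{small} if
its rank is $o(p)$. For a projection $P$ we write $M_P=C_PMC_P^\T$, where the
rows of $C_P$ form an orthonormal basis of $\ran P$. For a second random
vector $x'\in\R^p$, its sample covariance from $N$ copies is $S'$.

Probability measures on $[0,\infty)$ are compared by
\[
 d(\mu,\mu')=\int_0^\infty\bigl|\mu([0,r])-\mu'([0,r])\bigr|\,
 \frac{\mathrm dr}{(1+r)^2},
\]
the Wasserstein distance between their images under $\psi$. For two sequences,
$d(\mu_n,\mu_n')\to0$ if and only if $\int\varphi\dd(\mu_n-\mu_n')\to0$ for
every $\varphi\in C[0,\infty]$. For a fixed probability measure $\mu$ on
$[0,\infty)$, $d(\mu_n,\mu)\to0$ is ordinary weak convergence.

We say that $x$ has \emph{no small-subspace energy} if
\begin{equation}\label{eq:NS}
 \|Ex\|^2/p\pto0\qquad\text{for every small }E. \tag{NS}
\end{equation}
By a diagonal argument this is the geometric hypothesis of
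\cite[Theorem~2.4]{Xie}. Isotropic vectors satisfy it by Markov's inequality.

\begin{proposition}[{\cite[Proposition~2.2 and Theorem~2.3, (i)$\Rightarrow$(ii)]{Xie}}]
\label{prop:forward}
For every $c>0$ and every probability measure $\nu$ on $[0,\infty)$, exactly one
probability measure $\mu_{c,\nu}$ on $[0,\infty)$ satisfies \eqref{eq:RMP}, and
$\nu\mapsto\mu_{c,\nu}$ is injective. If $R\Rightarrow\nu$ and $x$ satisfies
RQC, then $\ESD(S_P)\Rightarrow\mu_{c\alpha,\nu}$ in probability for every
sequence of rank-$q$ projections.
\end{proposition}

\subsection{The one-rank characterization}

\begin{theorem}[unconditional one-rank characterization]\label{thm:radial}
Let $x$ be any sequence of random vectors and $\mu$ a probability measure on
$[0,\infty)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\ESD(S_P)\Rightarrow\mu$ in probability for every sequence of rank-$q$
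projections $P$.
\item There are a small $E$ and a probability measure $\nu$ on $[0,\infty)$
such that $y=(I-E)x$ satisfies RQC, $\|y\|^2/p\Rightarrow\nu$, and
$\mu=\mu_{c\alpha,\nu}$.
\end{enumerate}
\end{theorem}

The law $\nu$ is determined by $\mu$. The next statement says when the
exceptional subspace can be omitted.

\begin{corollary}[radius identification for arbitrary tails]\label{cor:radius}
Assume Theorem~\ref{thm:radial}(i), and write $\mu=\mu_{c\alpha,\nu}$. Then the
following are equivalent:
\[
 \text{\rm(a) $x$ satisfies \eqref{eq:NS};}\qquad
 \text{\rm(b) $R\Rightarrow\nu$;}\qquad
 \text{\rm(c) $x$ satisfies RQC.}
\]
\end{corollary}

The implication (b)$\Rightarrow$(c) is the converse in
\cite[Theorem~2.3]{Xie}. The implication (a)$\Rightarrow$(b) answers
\cite[Question~12.3]{Xie}.

\subsection{The comparison theorem}

\begin{definition}
The sequence $x$ is \emph{spectrally tight} if the measures $\E\ESD(S)$ are
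tight; equivalently,
$\lim_{L\to\infty}\limsup_n\E\,\tau\psi(S/L)=0$.
\end{definition}

This holds whenever $R$ is tight (Lemma~\ref{lem:tight}), and whenever
$\ESD(S)$ converges in probability to a probability measure on $[0,\infty)$.

\begin{theorem}[projected spectra determine quadratic forms]\label{thm:comparison}
Let $x,x'\in\R^p$ be sequences of random vectors, at least one of them
spectrally tight. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $d(\ESD(S_P),\ESD(S'_P))\pto0$ for every sequence of rank-$q$
projections $P$.
\item There is a small $E$ such that $y=(I-E)x$ and $y'=(I-E)x'$ satisfy
\[
 d\bigl(\law(y^\T By/p),\law(y'^\T By'/p)\bigr)\to0
 \quad\text{for every bounded }B\succeq0 .
\]
\item Let $\widetilde S,\widetilde S'$ be the sample covariances for any sample
size $\widetilde N$ with $p/\widetilde N\to\tilde c\in(0,\infty)$. For every
sequence $A\succeq0$ and every bounded sequence $C\in\R^{p\times p}$,
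\[
 d\bigl(\ESD(A+C\widetilde SC^\T),\ESD(A+C\widetilde S'C^\T)\bigr)\pto0 .
\]
\end{enumerate}
If $x$ and $x'$ both satisfy \eqref{eq:NS}, one may take $E=0$ in (ii).
\end{theorem}

Thus the projected spectra at one rank and one sample size determine those at
all proportional ranks and sample sizes, including smaller samples. The full
ESD does not have this property \cite[Appendix~B]{Xie}.

\subsection{Population covariance}

\begin{corollary}\label{cor:population}
Let $\Sigma\succeq0$ be bounded with $\liminf\tau(\Sigma)>0$, let $\nu$ be a
probability measure on $[0,\infty)$, and let $x'=\sqrt r\,\Sigma^{1/2}g$ with
$r\sim\nu$ and $g\sim N(0,I_p)$ independent. An arbitrary sequence $x$
satisfies Theorem~\ref{thm:comparison}(i) if and only if there are a small $E$
and nonnegative random variables $\rho\Rightarrow\nu$ such that $y=(I-E)x$
obeys
\begin{equation}\label{eq:population}
 \frac{y^\T Ay}{p}-\rho\,\tau(\Sigma A)\pto0
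 \quad\text{for every bounded symmetric }A .
\end{equation}
\end{corollary}

For $\nu=\delta_1$, \eqref{eq:population} is the in-probability form of the
Bai--Zhou condition \cite{BZ,Y14}. Up to the subspace $E$, that condition is
therefore necessary for the deformed MP law to hold under projection.

\section{Spectral tightness and standard tools}\label{sec:tight}

\subsection{Standard tools}

The following facts are used repeatedly.

\emph{Selection.} If $f_n(B_n)\to0$ for every sequence $B_n\in\mathcal B_n$,
then $\sup_{\mathcal B_n}|f_n|\to0$. A statement about all deterministic
sequences therefore applies to independent random ones.

\emph{Rank inequality.} For positive semidefinite $M,M'$, the eigenvalue
counting functions differ by at most $\rank(M-M')$
\cite[Theorem~A.43]{BS}. Hence
$|\Tr\varphi(M)-\Tr\varphi(M')|\le\rank(M-M')$ for monotone $\varphi$ with
values in $[0,1]$. Replacing $x$ by $(I-F)x$, for a projection $F$, changes $S$
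by rank at most $2\rank F$.

\emph{Concentration.} By the rank inequality and the Efron--Stein inequality,
each ESD in Theorem~\ref{thm:comparison} is within expected $d$-distance
$O(p^{-1/2})$ of its mean. In particular, the coupling of the two samples is
irrelevant, and we take them independent.

\emph{Vitali's theorem.} A locally uniformly bounded sequence of analytic
functions on a domain that tends to zero on a real interval in that domain
tends to zero everywhere.

\begin{lemma}\label{lem:stieltjes}
Let $\zeta_n$ be signed measures on $[0,\infty]$ with bounded total variation
and total mass tending to zero. Suppose that
$\int(t+\lambda)^{-1}\dd\zeta_n\to0$ for all $t>1$, or that
$\int\log\frac{T+\lambda}{t+\lambda}\dd\zeta_n\to0$ for all $T>t>1$. Then
$\int\varphi\dd\zeta_n\to0$ for every $\varphi\in C[0,\infty]$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a weak-$*$ limit point. The Stieltjes transform of its
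restriction to $[0,\infty)$ vanishes on a half-line; in the second case,
differentiate in $t$ to see this. That restriction is therefore zero. So is the
mass at infinity, because the total mass is zero.
\end{proof}

\subsection{Spectral tightness}

Call a sequence $y$ \emph{$(\eps,K)$-regular} if for all large $n$ there is an
event $\Omega$ with
\begin{equation}\label{eq:regular}
 \Pp(\Omega^c)\le\eps,\qquad \|y\|^2\le Kp\ \text{ on }\Omega,\qquad
 \E[yy^\T\1_\Omega]\preceq K .
\end{equation}
Applying a projection to $y$ preserves this property.

\begin{lemma}\label{lem:tight}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $x$ is spectrally tight.
\item For every $\eps>0$ there are $K$ and projections $F$ with
$\rank F\le\eps p$ and $\limsup\Pp(\|(I-F)x\|^2>Kp)\le\eps$.
\item For every $\eps>0$ there are $K$ and projections $F$ with
$\rank F\le\eps p$ such that $(I-F)x$ is $(\eps,K)$-regular.
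\end{enumerate}
Moreover, for every $L>0$,
\begin{equation}\label{eq:cover}
 \sup_{\rank P=q}\E\Tr\psi(S_P/L)\le\E\Tr\psi(S/L)
 \le\lceil p/q\rceil\sup_{\rank P=q}\E\Tr\psi(S_P/L).
\end{equation}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $x$ be independent of $S$, and let $S^-$ omit the
column $x_1$. Monotonicity, the Sherman--Morrison formula, and exchangeability
give
\[
 \E\psi\Bigl(\frac{x^\T(L+S)^{-1}x}N\Bigr)
 \le\E\psi\Bigl(\frac{x_1^\T(L+S^-)^{-1}x_1}N\Bigr)
 =\frac pN\,\E\,\tau\psi(S/L).
\]
The spectral projection $F=\1_{\{S>L\}}$ satisfies
$\tau(F)\le2\tau\psi(S/L)$ and $(L+S)^{-1}\succeq(I-F)/(2L)$. Therefore
\[
 \E\bigl[\tau(F)+\Pp\bigl(\|(I-F)x\|^2>2LN\mid S\bigr)\bigr]
 \le2(1+p/N)\,\E\,\tau\psi(S/L).
\]
Choose $L$ so that the right side is eventually below $\eps$, and fix a
realization of $S$ for which the bracket is below $\eps$. For the finitely many
remaining $n$ take $F=0$.

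(b)$\Rightarrow$(c). Apply (b) with $\eps/2$, and put $y=(I-F)x$ and
$\Omega=\{\|y\|^2\le Kp\}$. The matrix $\E[yy^\T\1_\Omega]$ has trace at most
$Kp$, so at most $\eps p/2$ of its eigenvalues exceed $2K/\eps$. Add their
eigenvectors to the range of $F$ and increase $K$.

(c)$\Rightarrow$(a). Replace $x$ by $(I-F)x$ and delete the columns for which
$\Omega$ fails. What remains has normalized trace at most $K$, so the rank
inequality gives $\limsup\E\,\tau\psi(S/L)\le2\eps+\eps/c+K/L$.

The first inequality in \eqref{eq:cover} is interlacing. For the second, split
the coordinates into $\lceil p/q\rceil$ blocks of size at most $q$. The
eigenvalues of $S$ majorize those of its block-diagonal part and $\psi$ is
concave, so $\Tr\psi(S/L)$ is at most the sum of the block contributions.
Enlarge each block to size $q$ and use interlacing again.
\end{proof}

\section{From projected spectra to resolvents}\label{sec:resolvents}

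Write $x\sim x'$ if both sequences are spectrally tight and
\begin{equation}\label{eq:sim}
 \E\,\tau\bigl(H(A+S)^{-1}\bigr)-\E\,\tau\bigl(H(A+S')^{-1}\bigr)\to0
\end{equation}
for every $t>0$, every bounded $A\succeq t$, and every bounded symmetric $H$.

\begin{proposition}\label{prop:resolvent}
If $x,x'$ are spectrally tight and satisfy Theorem~\ref{thm:comparison}(i),
then $(I-F)x\sim(I-F)x'$ for every sequence of projections $F$.
\end{proposition}

\subsection{Determinants of Gaussian sketches}

Let $W$ be a $p\times q$ standard Gaussian matrix, independent of the samples.
For $D\succ0$ let $P_D$ be the random projection onto $\ran(D^{-1/2}W)$. For
$Y\succ0$ define
\[
 \ell_D(Y)=\min_{s>0}\bigl\{\tau\log(sD+Y)-(1-\beta)\log s\bigr\},
\]
where $\tau\log=p^{-1}\log\det$. The derivative of the bracket in $\log s$
increases from $\beta-1$ to $\beta$. Hence the minimizer is characterized by
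\begin{equation}\label{eq:minimizer}
 \tau\bigl(sD(sD+Y)^{-1}\bigr)=1-\beta .
\end{equation}

\begin{lemma}\label{lem:sketch}
For $1\le q<p$ and all $D,Y,Y'\succ0$,
\[
 \Bigl|\frac1p\E_W\log\frac{\det Y_{P_D}}{\det Y'_{P_D}}
 -\ell_D(Y)+\ell_D(Y')\Bigr|\le\frac{2+3\log(p+1)}p .
\]
\end{lemma}

\begin{proof}
With $U=D^{-1/2}W$ we have $\det Y_{P_D}=\det(U^\T YU)/\det(U^\T U)$. Let
$m_1,\dots,m_p$ be the eigenvalues of $D^{-1/2}YD^{-1/2}$ and $e_k$ their
elementary symmetric polynomials. By rotational invariance and the
Cauchy--Binet formula, $\det(U^\T YU)$ has the law of
\[
 \sum_{|J|=q}\Bigl(\prod_{i\in J}m_i\Bigr)\det(W_J)^2,
\]
where $W_J$ consists of the rows indexed by $J$. Each $\det(W_J)^2$ is
distributed as a product of independent variables $\chi_1^2,\dots,\chi_q^2$.
Apply Jensen's inequality once to the expectation, and once to the probability
weights $\prod_{i\in J}m_i/e_q$. This gives
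\[
 \log e_q+\sum_{k=1}^q\E\log\chi_k^2
 \le\E\log\det(U^\T YU)\le\log e_q+\log q! .
\]
The digamma bound $\log k-\E\log\chi_k^2\le2/k$ shows that the two sides differ
by at most $2+2\log q$.

On the other hand,
$s^{q-p}\det(sD+Y)=\det D\cdot\sum_{k=0}^pe_ks^{q-k}$. The sum is always at
least $e_q$. By Newton's inequalities $(e_k)$ is log-concave, so at
$s=e_{q+1}/e_q$ every term is at most $e_q$. Thus
$p\,\ell_D(Y)-\log\det D-\log e_q\in[0,\log(p+1)]$. Combine the two estimates,
and subtract the corresponding ones for $Y'$.
\end{proof}

\subsection{Reconstruction of a shifted determinant}

The next lemma recovers $\det(A+M)$ from ratios of sketched determinants. Only
ratios can be used, since $\E\,\tau\log(I+S)$ may be infinite. Put
\[
 \gamma=\tfrac14\min(\alpha,1-\alpha),\qquad \kappa=1+2/\gamma^2,
\]
and take $n$ so large that $2\gamma\le\beta\le1-2\gamma$.

\begin{lemma}\label{lem:reconstruct}
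Let $0<L\le T$ and $L\preceq A\preceq(1+\gamma)L$. For $M\succeq0$ and
$t\in\mathcal I=[\gamma L,(1-\gamma)L]$ put
\[
 J_t(M)=\ell_{A-t}(t+M)-\ell_{A-t}(T+M).
\]
Then $J_t(M)$ is $2/(\gamma L)$-Lipschitz in $t$. If $\tau\psi(M/L)\le\gamma$,
then
\[
 \Bigl|\tau\log(A+M)-\tau\log(I+M/T)
 -\max_{t\in\mathcal I}\{J_t(M)+\ell_{A-t}(T)\}\Bigr|
 \le\kappa\,\tau\psi(M/T).
\]
\end{lemma}

\begin{proof}
For $t\in\mathcal I$ the matrix $D=A-t$ lies between $\gamma L$ and $2L$. If
$t,t'\in\mathcal I$ and $|t-t'|=\delta\gamma L$, then
$A-t\preceq(1+\delta)(A-t')$ and $t+M\preceq(1+\delta)(t'+M)$, and likewise
with $t,t'$ exchanged. Each term of $J_t$ therefore changes by at most
$\delta$.

Taking $s=1$ gives $\ell_{A-t}(t+M)\le\tau\log(A+M)$. By \eqref{eq:minimizer},
equality holds if $\theta(t):=\tau((A-t)(A+M)^{-1})$ equals $1-\beta$. Since
$(A+M)^{-1}\preceq(L+M)^{-1}$,
\[
 \theta(\gamma L)\ge1-\gamma-\tau\psi(M/L)\ge1-\beta,\qquad
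 \theta((1-\gamma)L)\le2\gamma\le1-\beta .
\]
Equality thus holds somewhere in $\mathcal I$, and
\[
 \tau\log(A+M)=\max_{t\in\mathcal I}\{J_t(M)+\ell_{A-t}(T+M)\}.
\]
It remains to prove
\begin{equation}\label{eq:normalization}
 0\le\ell_D(T)+\tau\log(I+M/T)-\ell_D(T+M)\le\kappa\,\tau\psi(M/T).
\end{equation}
For every $s>0$,
\[
 \tau\log(sD+T+M)=\tau\log(sD+T)
 +\tau\log\bigl(I+M^{1/2}(sD+T)^{-1}M^{1/2}\bigr).
\]
The last term is at most $\tau\log(I+M/T)$, which gives the left inequality.
For the right one, let $s$ be the minimizer defining $\ell_D(T+M)$. By
\eqref{eq:minimizer},
\[
 2\gamma\le\beta=\tau\bigl((T+M)(sD+T+M)^{-1}\bigr)
 \le\frac T{s\gamma L+T}+\gamma .
\]
Hence $sL\le T/\gamma^2$ and $sD+T\preceq\kappa T$. It follows that
$\ell_D(T+M)\ge\ell_D(T)+\tau\log(I+M/(\kappa T))$. Now use
$\log\frac{1+m}{1+m/\kappa}\le\kappa\psi(m)$ for $m\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:resolvent}}

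For $A_1,A_2\succ0$ define
\[
 \Delta(A_1,A_2)=\frac1p\E\log\frac{\det(A_1+S)}{\det(A_2+S)}
 -\frac1p\E\log\frac{\det(A_1+S')}{\det(A_2+S')} .
\]
The normalized logarithms are bounded in terms of the extreme eigenvalues of
$A_1,A_2$. Also $\Delta(A_1,A_2)+\Delta(A_2,A_3)=\Delta(A_1,A_3)$.

\emph{Step 1: a window of large matrices.} By spectral tightness and
concentration there is $L_0$ such that, for $L\ge L_0$, both $\tau\psi(S/L)$
and $\tau\psi(S'/L)$ are at most $\gamma$ with probability tending to one. Fix
$T\ge L\ge L_0$ and a sequence $L\preceq A\preceq(1+\gamma)L$. By
Lemma~\ref{lem:sketch}, with a deterministic error bound,
\[
 J_t(S)=\beta\,\E_W\int\log\frac{t+\lambda}{T+\lambda}\,
 \ESD(S_{P_{A-t}})(\mathrm d\lambda)+o(1),
\]
and likewise for $S'$. The integrand belongs to $C[0,\infty]$. The hypothesis
and selection give $J_t(S)-J_t(S')\pto0$ for each $t\in\mathcal I$, and the
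Lipschitz bound makes this uniform in $t$. Lemma~\ref{lem:reconstruct} now
yields
\[
 \limsup_n|\Delta(A,T)|\le\kappa\limsup_n
 \E\bigl[\tau\psi(S/T)+\tau\psi(S'/T)\bigr].
\]
The same bound holds for $\Delta(L,T)$. Subtracting and letting $T\to\infty$
proves $\Delta(A,L)\to0$.

\emph{Step 2: all bounded matrices.} Let $t\preceq A\preceq L_*$, where
$L_*=(1+\gamma)L$ and $L\ge L_0$. Put $A_z=L_*-z(L_*-A)$. For
$0\le z\le\gamma/(1+\gamma)$ this matrix is in the window of Step~1, so
$\Delta(A_z,L_*)\to0$. Moreover
\[
 \tau\log(A_z+S)-\tau\log(L_*+S)=\tau\log(I-zY),
\]
where $Y=(L_*+S)^{-1/2}(L_*-A)(L_*+S)^{-1/2}$ lies between $0$ and $1-t/L_*$.
Thus $\Delta(A_z,L_*)$ extends analytically to a fixed disc of radius greater
than one, with a bound independent of $n$. Vitali's theorem gives
$\Delta(A,L_*)\to0$. Consequently $\Delta(A_1,A_2)\to0$ for all bounded
sequences with bounded inverses.

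If $A\succeq t$, $H$ is symmetric with $\|H\|\le1$, and $0<z\le t/2$, then
\[
 \bigl|\tau\log(A+zH+S)-\tau\log(A+S)-z\,\tau(H(A+S)^{-1})\bigr|\le z^2/t^2 .
\]
Since $\Delta(A+zH,A)\to0$, the difference in \eqref{eq:sim} is at most
$2z/t^2+o(1)$ in absolute value. Letting $z\downarrow0$ gives $x\sim x'$.

\emph{Step 3: projected vectors.} For $0\le\delta\le1$ put
$C_\delta=I-F+\delta F$. The vectors $C_0x,C_0x'$ are spectrally tight by
interlacing. For $\delta>0$,
\[
 (A+C_\delta SC_\delta)^{-1}
 =C_\delta^{-1}(C_\delta^{-1}AC_\delta^{-1}+S)^{-1}C_\delta^{-1},
\]
so \eqref{eq:sim} holds for $C_\delta x,C_\delta x'$. Splitting the spectrum of
$S$ at a level $L$ gives
\[
 \frac1p\bigl\|(A+C_\delta SC_\delta)^{-1}-(A+C_0SC_0)^{-1}\bigr\|_1
 \le\frac{2\delta L}{t^2}+\frac2t\ESD(S)((L,\infty)),
\]
and similarly for $S'$. Take expectations, and let $n\to\infty$, then
$\delta\downarrow0$, then $L\to\infty$. \qed

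\section{Exchange and Poisson deconvolution}\label{sec:poisson}

In this section $v=x/\sqrt N$ and $v'=x'/\sqrt N$ are independent of all
samples, and for $A\succ0$
\[
 f(A)=\E\psi(v^\T A^{-1}v)-\E\psi(v'^\T A^{-1}v').
\]
The \emph{Poisson sum} with intensity $\Lambda$, a finite measure on $\R^p$, is
$\sum ww^\T$ over the points $w$ of a Poisson process with that intensity. We
use the Mecke formula and its multivariate form
\cite[Theorems~4.1 and~4.4]{LP}. They say that the expectation of a sum over
$k$-tuples of distinct points is the $\Lambda^{\otimes k}$-integral of the
expected summand, evaluated after those $k$ points are added to the process.

\subsection{The exchange identity}

Let $\Pi,\Pi'$ be independent Poisson sums with intensities $N\law(v)$ and
$N\law(v')$.

\begin{lemma}\label{lem:exchange}
Suppose $x\sim x'$. Let $X\succeq0$ be a random matrix, independent of
$(\Pi,\Pi')$, with $\sup_n\E\,\tau(X)<\infty$. Then for every $t>0$,
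\[
 \E f(t+X+\Pi+\Pi')\to0 .
\]
\end{lemma}

\begin{proof}
We can couple $\Pi$ with $S$, and $\Pi'$ with $S'$, so that the differences
have expected rank at most $\sqrt N$. Hence \eqref{eq:sim} holds for
$\Pi,\Pi'$, and their expected ESDs are tight. For $H,M\succeq0$ put
\[
 \Gamma(H,M)=\tau\bigl(H(t+M+H)^{-1}\bigr).
\]
This equals both $\tau\psi((t+M)^{-1/2}H(t+M)^{-1/2})$ and
$\tau\psi(H^{1/2}(t+M)^{-1}H^{1/2})$. A change of rank $k$ in either argument
therefore changes $\Gamma$ by at most $k/p$.

Let $\Pi''$ be an independent copy of $\Pi'$. We claim that
\begin{equation}\label{eq:exchange}
 \begin{aligned}
 \E\Gamma(\Pi',X+\Pi)&=\E\Gamma(\Pi',X+\Pi'')+o(1)\\
 &=\E\Gamma(\Pi'',X+\Pi')+o(1)=\E\Gamma(\Pi,X+\Pi')+o(1).
 \end{aligned}
\end{equation}
The middle equality is exchangeability. For the other two, first set to zero
the eigenvalues of $X$ and $\Pi'$ that exceed $L$. By the rank bound, the
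expected cost tends to zero as $L\to\infty$, uniformly in $n$. Now condition
on the truncated $X,\Pi'$ and use selection. The first equality is
\eqref{eq:sim} with $A=t+X+\Pi'$ and $H=\Pi'$. The last is \eqref{eq:sim} with
$H=A=t+X+\Pi'$, because $\Gamma(\Pi,X+\Pi')=1-\tau(A(A+\Pi)^{-1})$.

By the Mecke and Sherman--Morrison formulas,
\[
 \E\Gamma(\Pi,X+\Pi')=\frac Np\,\E\psi\bigl(v^\T(t+X+\Pi+\Pi')^{-1}v\bigr).
\]
The same formula with $v'$ in place of $v$ gives $\E\Gamma(\Pi',X+\Pi)$. Thus
\eqref{eq:exchange} proves the lemma.
\end{proof}

\subsection{Entire dependence on the intensity}

\begin{lemma}\label{lem:entire}
Let $\Lambda$ be a finite measure on $\{w\in\R^p:\|w\|^2\le K\}$ with
$\int ww^\T\dd\Lambda\preceq K$, and let $Y_u$ be the Poisson sum with intensity
$u\Lambda$. Let $H$ be a symmetric matrix and $a$ a vector with
$aa^\T\preceq H$. For every $s>0$, the function
$u\mapsto\E\,a^\T e^{-s(H+Y_u)}a$ extends from $[0,\infty)$ to an entire
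function whose modulus is at most
\[
 s^{-1}\exp\bigl(|u|(e^{2sK}-1)\bigr).
\]
\end{lemma}

The bound does not involve $p$, $\|H\|$, or the total mass of $\Lambda$.

\begin{proof}
Let $C_1,\dots,C_{m-1}$ be contractions and $V(w)=ww^\T$. Grouping $m$-tuples of
points by their coincidences gives
\[
 \E[Y_uC_1Y_u\cdots C_{m-1}Y_u]=\sum_\sigma u^{|\sigma|}U_\sigma .
\]
Here $\sigma$ runs over the partitions of $\{1,\dots,m\}$. With $b(i)$ the block
containing $i$,
\[
 U_\sigma=\int V(w_{b(1)})C_1V(w_{b(2)})\cdots C_{m-1}V(w_{b(m)})
 \prod_{b\in\sigma}\Lambda(\mathrm dw_b).
\]

We show that $\|U_\sigma\|\le K^m$. For $0\le i\le m$, let $\mathcal H_i$ be the
space of square-integrable $\R^p$-valued functions of the variables $w_b$ with
$\min b\le i<\max b$, each variable carrying the measure $\Lambda$. Thus
$\mathcal H_0=\mathcal H_m=\R^p$. Let $G_i:\mathcal H_i\to\mathcal H_{i-1}$
multiply by $V(w_{b(i)})$ and then, if $i=\min b(i)$, integrate over
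$w_{b(i)}$. Then $U_\sigma=G_1C_1G_2\cdots C_{m-1}G_m$. There are four cases.
\begin{itemize}
\item If $b(i)$ is a singleton, $G_i$ multiplies by $\int V\dd\Lambda$.
\item If $\min b(i)<i<\max b(i)$, it multiplies by a matrix of norm at most $K$.
\item If $\min b(i)<i=\max b(i)$, it introduces a new variable, and its squared
norm is at most $\|\int V^2\dd\Lambda\|\le K^2$.
\item If $\min b(i)=i<\max b(i)$, it is the adjoint of an operator of the
preceding kind.
\end{itemize}
In every case $\|G_i\|\le K$, which proves the bound on $U_\sigma$.

Now use the Dyson series
\[
 e^{-s(H+Y_u)}=\sum_{m\ge0}(-1)^m\int_{s_0+\dots+s_m=s}
 e^{-s_0H}Y_ue^{-s_1H}\cdots Y_ue^{-s_mH}\dd s_1\cdots\dd s_m ,
\]
with all $s_i\ge0$. Expectations can be taken term by term, since $\|Y_u\|$ is
at most $K$ times a Poisson variable. From $aa^\T\preceq H$ we get
\begin{equation}\label{eq:heat}
 \|e^{-rH}a\|^2\le\|He^{-2rH}\|\le\frac1{2er}\qquad(r>0).
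\end{equation}
For $m\ge1$, the integral of $(s_0s_m)^{-1/2}$ over the simplex is
$\pi s^{m-1}/(m-1)!$. The $m$th term of $\E\,a^\T e^{-s(H+Y_u)}a$ is therefore
a polynomial in $u$ which, for all $u\in\C$, has modulus at most
\[
 \frac\pi{2e}\,\frac{s^{m-1}K^m}{(m-1)!}\,B_m(|u|)
 \le\frac1s\,\frac{(2sK)^m}{m!}\,B_m(|u|),\qquad
 B_m(r)=\sum_\sigma r^{|\sigma|}.
\]
The term $m=0$ is at most $1/s$ by \eqref{eq:heat}. Finally,
$\sum_{m\ge0}B_m(r)z^m/m!=\exp(r(e^z-1))$.
\end{proof}

\subsection{Removing the background}

\begin{proposition}\label{prop:deconvolution}
Suppose $x\sim x'$ and both sequences are $(\eps,K)$-regular. There are random
matrices $Z\succeq0$, with $\E\rank Z\le2\eps N$ for large $n$, such that
\[
 \limsup_n|\E f(t+A+Z)|\le\eps
\]
for every $t>0$ and every bounded $A\succeq0$.
\end{proposition}

\begin{proof}
Let $\Omega,\Omega'$ be the events in \eqref{eq:regular}. Split the intensity of
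$\Pi+\Pi'$ as $\Lambda+\Lambda_1$, where
\[
 \Lambda=N\,\Pp(v\in\cdot\,,\Omega)+N\,\Pp(v'\in\cdot\,,\Omega').
\]
Then $\Lambda$ satisfies the hypotheses of Lemma~\ref{lem:entire} with
$K_0=K\max(2,\sup_np/N)$, and $\Lambda_1$ has mass at most $2\eps N$. Let $Z$
and $Y_u$ be independent Poisson sums with intensities $\Lambda_1$ and
$u\Lambda$. For $u\ge1$, the matrix $Z+Y_u$ has the law of $\Pi+\Pi'$ plus an
independent copy of $Y_{u-1}$. Lemma~\ref{lem:exchange}, applied with
$X=A+Y_{u-1}$, gives
\begin{equation}\label{eq:ularge}
 \E f(t+A+Z+Y_u)\to0\qquad(t>0,\ u\ge1).
\end{equation}

Put $M_u=A+Z+Y_u+vv^\T$, and define $M_u'$ with $v'$ in place of $v$. Define a
signed measure $\zeta_{n,u}$ on $[0,\infty)$ by
\[
 \int\varphi\dd\zeta_{n,u}
 =\E\,v^\T(1+M_u)^{-1}\varphi(M_u)v-\E\,v'^\T(1+M'_u)^{-1}\varphi(M'_u)v' .
\]
The Sherman--Morrison formula shows that its total variation is at most $2$ and
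that
\[
 \int\frac{1+\lambda}{t+\lambda}\dd\zeta_{n,u}=\E f(t+A+Z+Y_u).
\]
Since $\frac{1+\lambda}{t+\lambda}=1+\frac{1-t}{t+\lambda}$, equation
\eqref{eq:ularge} verifies the hypotheses of Lemma~\ref{lem:stieltjes} for each
$u\ge1$. Taking $\varphi(\lambda)=(1+\lambda)e^{-s\lambda}$, we obtain
\[
 h_{n,s}(u):=\E\,v^\T e^{-sM_u}v-\E\,v'^\T e^{-sM_u'}v'\to0
 \qquad(s>0,\ u\ge1).
\]
Apply Lemma~\ref{lem:entire} conditionally on $(Z,v)$, with $a=v$ and
$H=A+Z+vv^\T$, and likewise for $v'$. For fixed $s$, the functions $h_{n,s}$ are
entire and locally bounded, uniformly in $n$. By Vitali's theorem
$h_{n,s}(0)\to0$.

Also $|h_{n,s}(0)|\le2/s$. For $T>t$, dominated convergence gives
\[
 \E f(t+A+Z)-\E f(T+A+Z)=\int_0^\infty(e^{-st}-e^{-sT})h_{n,s}(0)\dd s\to0 .
\]
Each of the two nonnegative terms of $f(T+A+Z)$ is at most $\eps+K_0/T$, by
regularity. Letting $T\to\infty$ finishes the proof.
\end{proof}

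\section{Proof of the comparison theorem}\label{sec:comparison}

By symmetry we may assume that $x$ is spectrally tight.

\subsection{From spectra to quadratic forms: (i)$\Rightarrow$(ii)}

By (i) and selection, $p^{-1}\E[\Tr\psi(S_P/L)-\Tr\psi(S'_P/L)]\to0$ uniformly
over rank-$q$ projections. Hence \eqref{eq:cover} shows that $x'$ is spectrally
tight too.

Fix $\eps>0$. Joining the projections supplied by Lemma~\ref{lem:tight} for $x$
and $x'$, we obtain $K$ and $F$, with $\rank F\le2\eps p$, such that $y=(I-F)x$
and $y'=(I-F)x'$ are $(\eps,K)$-regular. We claim that for every $L>0$,
\begin{equation}\label{eq:claim}
 \limsup_n\sup_{0\preceq B\preceq L}
 \bigl|\E\psi(y^\T By/N)-\E\psi(y'^\T By'/N)\bigr|\le2\eps .
\end{equation}

Take any sequence $0\preceq B\preceq L$ and any $\delta>0$. A second use of
Lemma~\ref{lem:tight} gives a projection $F_1$ orthogonal to $F$, of rank at
most $2\delta p$, such that
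\[
 z=(I-F_1)y=(I-F-F_1)x,\qquad z'=(I-F_1)y'
\]
are $(\delta,K_1)$-regular for some $K_1$. By Proposition~\ref{prop:resolvent},
$z\sim z'$. Write $(B+\delta)^{-1}=t+A$ with $t=1/(L+\delta)$; then $A\succeq0$
is bounded. Apply Proposition~\ref{prop:deconvolution} to $z,z'$, and put
\[
 B_1=(I-F_1)(t+A+Z)^{-1}(I-F_1).
\]
This random matrix is independent of $y,y'$, and
\[
 \limsup_n\bigl|\E\psi(y^\T B_1y/N)-\E\psi(y'^\T B_1y'/N)\bigr|\le\delta .
\]
Both $B_1$ and $B+\delta$ lie between $0$ and $L+\delta$, and their difference
has rank at most $\rank Z+4\delta p$. Hence, for large $n$,
\[
 \E\|B_1-B\|_1\le\delta p+(L+\delta)(2\delta N+4\delta p).
\]
For symmetric $X$, regularity of $y$ gives
$\E[|y^\T Xy|\1_\Omega]\le K\|X\|_1$. Therefore
\[
 \bigl|\E\psi(y^\T B_1y/N)-\E\psi(y^\T By/N)\bigr|
 \le\eps+\frac KN\,\E\|B_1-B\|_1 ,
\]
and the same holds for $y'$. The constant $K$ does not depend on $\delta$.
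Letting $\delta\downarrow0$ proves \eqref{eq:claim}.

Apply \eqref{eq:claim} with $\eps=1/k$ and $L=k$, and let $k=k_n\to\infty$
slowly. This produces a small $E$ for which, with $y=(I-E)x$ and $y'=(I-E)x'$,
\[
 \E\psi\Bigl(\frac{y^\T By}{tp}\Bigr)-\E\psi\Bigl(\frac{y'^\T By'}{tp}\Bigr)\to0
\]
for every bounded $B\succeq0$ and every $t>0$. Since $\psi(r/t)=1-t/(t+r)$,
Lemma~\ref{lem:stieltjes} gives (ii).

For the final assertion of the theorem, note that $r\mapsto\psi(r^2)$ is
Lipschitz and
$|(x^\T Bx)^{1/2}-(y^\T By)^{1/2}|\le\|B\|^{1/2}\|Ex\|$. Under \eqref{eq:NS} we
may thus replace $y$ by $x$, and $y'$ by $x'$.

\subsection{Replacement: (ii)$\Rightarrow$(iii)$\Rightarrow$(i)}

Assume (ii), and fix $T>t>0$ and $\eps>0$. Take $F$ from
Lemma~\ref{lem:tight}(b) for $x$, and replace it by $F\vee E$. Put
\[
 w=C(I-F)x/\sqrt{\widetilde N},\qquad w'=C(I-F)x'/\sqrt{\widetilde N}.
\]
By (ii) and selection, for each $\varphi\in C[0,\infty]$,
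\begin{equation}\label{eq:uniformB}
 \sup_{0\preceq B\preceq1/t}
 \bigl|\E\varphi(w^\T Bw)-\E\varphi(w'^\T Bw')\bigr|\to0 .
\end{equation}
There is $K$ with $\limsup\Pp(\|w\|^2>K)\le\eps$. After increasing $K$,
\eqref{eq:uniformB} gives the same bound for $w'$.

Let $\Phi(M)=\tau\log(T+M)-\tau\log(t+M)$ for $M\succeq0$. Then
\[
 p\{\Phi(M)-\Phi(M+ww^\T)\}
 =\log\bigl(1+w^\T(t+M)^{-1}w\bigr)-\log\bigl(1+w^\T(T+M)^{-1}w\bigr).
\]
The right side belongs to $[0,\log(T/t)]$. If $\log(1+r)$ is replaced by
$\varphi(r)=\log(1+\min(r,K/t))$, it stays in that interval, and it is unchanged
when $\|w\|^2\le K$. By \eqref{eq:uniformB}, uniformly in $M\succeq0$,
\[
 p\,\bigl|\E\Phi(M+ww^\T)-\E\Phi(M+w'w'^\T)\bigr|\le2\eps\log(T/t)+o(1).
\]
Replace the $\widetilde N$ columns one at a time, and then restore the
components in $\ran F$ by the rank inequality. This gives
\[
 \limsup_n\bigl|\E\Phi(A+C\widetilde SC^\T)-\E\Phi(A+C\widetilde S'C^\T)\bigr|
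 \le(4+2/\tilde c)\,\eps\log(T/t).
\]
As $\eps$ is arbitrary, Lemma~\ref{lem:stieltjes} and concentration prove
(iii).

Finally, (iii) with $\widetilde N=N$, $A=0$, and $C=P$ gives (i), because
$\ESD(PSP)=\beta\ESD(S_P)+(1-\beta)\delta_0$. \qed

\section{Radial rigidity and radius identification}\label{sec:radial}

\subsection{A midpoint argument}

The following lemma adapts the strict-concavity step of
\cite[Theorem~5.2]{Xie} to a population covariance.

\begin{lemma}\label{lem:midpoint}
Let $\Sigma\succeq0$ be bounded with $\liminf\tau(\Sigma)>0$, and let
$R_y=\|y\|^2/p$ be tight. Suppose that
$\E\psi(y^\T By/p)-\E\psi(R_y)\to0$ for every bounded $B\succeq0$ with
$\tau(\Sigma B)=\tau(\Sigma)$. Then \eqref{eq:population} holds with
$\rho=R_y/\tau(\Sigma)$.
\end{lemma}

\begin{proof}
For a symmetric contraction $A$, put $A_0=A-\tau(\Sigma A)/\tau(\Sigma)$. Then
$\|A_0\|\le2$, and the hypothesis applies to $B=I\pm A_0/2$. With
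$u=y^\T A_0y/(2p)$ we have $|u|\le R_y$ and
\[
 \psi(R_y)-\frac{\psi(R_y+u)+\psi(R_y-u)}2
 =\frac{u^2}{(1+R_y)((1+R_y)^2-u^2)}\ge\frac{u^2}{(1+R_y)^3}.
\]
The left side tends to zero in expectation, so tightness gives $u\pto0$. The
expression in \eqref{eq:population} equals $2u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}

The implication (ii)$\Rightarrow$(i) follows from
Proposition~\ref{prop:forward} and the rank inequality.

Assume (i). By selection and \eqref{eq:cover}, $x$ is spectrally tight. For
every sequence of orthogonal matrices $O$, the matrix $(OSO^\T)_P$ has the same
spectrum as $S_{O^\T PO}$. Hence Theorem~\ref{thm:comparison}(i) holds for the
pair $(x,Ox)$.

\emph{Step 1: the radius is tight off a small subspace.} Join the projections of
Lemma~\ref{lem:tight}(b) for $\eps=2^{-k-1}$, $k\ge1$. This gives $F$ with
$\rank F\le p/2$ such that $\|(I-F)x\|^2/p$ is tight. Choose $O$ with
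$O\ran F\perp\ran F$. Then $\|FOx\|\le\|(I-F)x\|$.

Let $E_1$ be the small projection that Theorem~\ref{thm:comparison}(ii) provides
for $(x,Ox)$, and let $B$ project onto $\ran F\cap\ker E_1$. Then
\[
 d\bigl(\law(\|Bx\|^2/p),\law(\|BOx\|^2/p)\bigr)\to0 .
\]
The second sequence of laws is tight, and hence so is the first. The projection
$E_0=F-B$ has rank at most $\rank E_1$, so it is small. Moreover
\[
 \|(I-E_0)x\|^2/p=\|(I-F)x\|^2/p+\|Bx\|^2/p
\]
is tight.

\emph{Step 2: removing the small-subspace energy.} In Steps 2 and 3 we work
inside an arbitrary subsequence. Let $h_n(k)$ be the infimum of
$\E\psi(\|(I-E)x\|^2/p)$ over projections $E\succeq E_0$ with
$\rank E\le\rank E_0+p/k$. Pass to a further subsequence on which
$h_n(k)\to h(k)$ for every $k$. The numbers $h(k)$ increase to a limit $h$.
Letting $k=k_n\to\infty$ slowly, we obtain a small $E\succeq E_0$ such that
$y=(I-E)x$ satisfies $\E\psi(R_y)\to h$. The radius $R_y=\|y\|^2/p$ is tight by
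Step~1.

Let $G$ be small, and put $e=\|(E\vee G)y\|^2/p$. For each fixed $k$, the
projection $E\vee G$ is eventually admissible in $h_n(k)$, and
$\|(I-E\vee G)x\|^2/p=R_y-e$. Hence $\liminf\E\psi(R_y-e)\ge h$. Since
\begin{equation}\label{eq:psi-gap}
 \psi(r)-\psi(r-e)\ge\frac e{(1+r)^2}\qquad(0\le e\le r),
\end{equation}
tightness gives $e\pto0$. As $\|Gy\|^2/p\le e$, the vector $y$ satisfies
\eqref{eq:NS}.

\emph{Step 3: RQC.} By the rank inequality, $y$ also satisfies (i). For every
orthogonal sequence $O$, both $y$ and $Oy$ satisfy \eqref{eq:NS}, so
Theorem~\ref{thm:comparison}(ii) holds for this pair with no subspace removed.
By selection, for every bounded $B\succeq0$,
\[
 \sup_O\bigl|\E\psi(y^\T By/p)-\E\psi(y^\T O^\T BOy/p)\bigr|\to0 .
\]
Average over Haar measure. The second expectation becomes
$\E\psi(R_y\,\omega^\T B\omega)$, where $\omega$ is an independent uniform unit
vector. The variable $\omega^\T B\omega$ has mean $\tau(B)$ and variance at most
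$2\|B\|^2/(p+2)$. Lemma~\ref{lem:midpoint} therefore applies with $\Sigma=I$,
and $y$ satisfies RQC.

Pass to one more subsequence on which $R_y\Rightarrow\nu$. By
Proposition~\ref{prop:forward}, $\mu=\mu_{c\alpha,\nu}$. Injectivity shows that
$\nu$ does not depend on the subsequences chosen.

\emph{Step 4: the full sequence.} With $y=(I-E)x$, define
\[
 b_n=\inf_E\Bigl\{\tau(E)+d(\law(R_y),\nu)
 +\sup_P\E\min(1,|Q_y(P)|)\Bigr\},
\]
where $E$ and $P$ range over all projections. By Steps 2 and 3 and selection,
every subsequence has a further subsequence on which $b_n\to0$. Hence
$b_n\to0$, and near-minimizers $E$ satisfy (ii). \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Take $E,y$ from Theorem~\ref{thm:radial}(ii), and put $e=\|Ex\|^2/p$. Then
$R=R_y+e$ and $R_y\Rightarrow\nu$. We show that each of (a), (b), (c) is
equivalent to $e\pto0$.

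Suppose $e\pto0$. Then (b) holds. The bound
$|Q_x(P)-Q_y(P)|\le2\sqrt{Re}+e$ gives (c), and the identity
$\|Gx\|^2/p=Q_x(G)+R\,\tau(G)$ for small $G$ gives (a).

Conversely, (a) gives $e\pto0$ by definition. Under (b),
$\E[\psi(R)-\psi(R-e)]\to0$, and \eqref{eq:psi-gap} applies. Under (c),
$(1-\tau(E))\,e=Q_x(E)+\tau(E)R_y\pto0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:population}]
The vector $x'$ has a tight radius and is therefore spectrally tight. For every
small $E$ and bounded $B\succeq0$, Chebyshev's inequality for Gaussian quadratic
forms gives $y'^\T By'/p-r\,\tau(\Sigma B)\pto0$. Condition (ii) of
Theorem~\ref{thm:comparison} thus says that, for some small $E$,
\[
 d\bigl(\law(y^\T By/p),\law(r\,\tau(\Sigma B))\bigr)\to0
 \quad\text{for every bounded }B\succeq0 .
\]
This follows from \eqref{eq:population} and $\rho\Rightarrow\nu$. Conversely,
the choice $B=I$ shows that $R_y$ is tight and $R_y/\tau(\Sigma)\Rightarrow\nu$.
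The choices with $\tau(\Sigma B)=\tau(\Sigma)$ then give the hypothesis of
Lemma~\ref{lem:midpoint}.
\end{proof}

\section{Counterexamples and limitations}\label{sec:examples}

In these examples $g$ is a standard Gaussian vector in $\R^p$.

\begin{example}[the dimension $o(p)$ is optimal]
This varies the spike of \cite[Example~10.7]{Xie}. Let $E_*$ be any small
projection, and put $x=(I-E_*)g+pE_*g$. By the rank inequality,
Theorem~\ref{thm:radial}(i) holds with the MP law. If $\rank E<\rank E_*$, choose
a unit vector $a\in\ran E_*\cap\ker E$. Then
$\|(I-E)x\|^2/p\ge p\langle a,g\rangle^2$, which tends to infinity in
probability. Every $E$ in Theorem~\ref{thm:radial}(ii) therefore has
$\rank E\ge\rank E_*$ for large $n$.
\end{example}

\begin{example}[both endpoints of the rank range fail]\label{ex:range}
Let $p$ be even, and let $x=\sqrt2\,Gg$, where $G$ projects onto the first or
the second half of the coordinates according to an independent fair coin. This
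is the block model of \cite{Adamczak,Y15}. It is isotropic and $R\pto1$, but RQC
fails for either half. By \eqref{eq:NS}, RQC also fails after any small subspace
is removed.

Nevertheless $\ESD(S)$ converges to the MP law, and so does $\ESD(S_P)$ whenever
$\rank P=p-o(p)$. If instead $1\le k=\rank P=o(p)$, then
\[
 \E\frac1k\Tr(S_P-I)^2\le\frac{\E\|Px\|^4}{Nk}\le\frac{4(k+2)}N\to0 ,
\]
so $\ESD(S_P)\Rightarrow\delta_1$. In both regimes all orientations have a
common limit.
\end{example}

\begin{example}[the comparison theorem needs tightness]
Suppose $c\alpha<1/2$. Let $x=rg$ and $x'=r'g$, where $r$ and $r'$ are
independent of $g$ and uniform on $\{1,p\}$ and $\{2,p\}$, respectively. About
$N/2$ columns have weight $p$, and the MP law with ratio $2c\alpha$ has no atom
at zero. Hence all projected ESDs of both models tend to $\delta_\infty$, and
Theorem~\ref{thm:comparison}(i) holds. For any small $E$, however, the laws of
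$\|y\|^2/p$ and $\|y'\|^2/p$ tend to $(\delta_1+\delta_\infty)/2$ and
$(\delta_4+\delta_\infty)/2$. So (ii) fails.
\end{example}

Our proofs use compactness and analytic continuation, and we obtain no rate.
They do not replace the finite-sample inequality of \cite[Theorem~7.3]{Xie},
which applies when the radius law is known. They also use a range of spectral
parameters, and we have not settled whether one parameter is enough.

\begin{question}
Let $x$ be spectrally tight and satisfy \eqref{eq:NS}. Suppose that, for a
single $t>0$, the quantity $q^{-1}\E\Tr(t+S_P)^{-1}$ has the same limit for all
sequences of rank-$q$ projections. Must $x$ satisfy RQC?
\end{question}

\section{Relation to earlier results}\label{sec:related}

\emph{Projected characterizations.} The use of projected spectra to obtain
necessary conditions is due to Yaskov \cite{Y15}; see also \cite{Y16}. The case
$\mu=\mu_{c\alpha,\delta_1}$ of Theorem~\ref{thm:radial} removes isotropy from
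that characterization, at the unavoidable cost of a small subspace. The closest
work is \cite{Xie}, which introduced the one-rank formulation and
\eqref{eq:NS}. Its converse relies on concavity of the log-determinant in the
column law, and its radius identification on spectral moments. We use neither.
We do use its midpoint argument, whose Jensen-gap idea goes back to
\cite[Lemma~4.1]{Y15}.

\emph{Universality.} That quadratic forms control spectra is the content of
\cite{BZ,PP,Y14}; see \cite{ElKaroui} for elliptical laws, \cite{Y25} for a
survey, and \cite{FMPW,MM} for local laws under quantitative hypotheses. The
implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:comparison} is a routine
variant of the Lindeberg replacement in \cite[Theorem~2.2]{Y14}. The new
implication is (i)$\Rightarrow$(ii). We know of no earlier converse of this kind
for two general column laws.

\emph{Sketching.} The equivalence between random sketching and additive
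regularization is known; see \cite{LPJBT} for resolvent versions.
Lemma~\ref{lem:sketch} is an elementary determinant version, in the spirit of
Barvinok's Gaussian estimators \cite{Barvinok}. Its uniformity over all positive
definite matrices is what permits heavy tails.

\emph{Poisson moments and splitting.} The factorization in
Lemma~\ref{lem:entire} follows the representation of a Poisson process by
creation, annihilation, and conservation operators \cite{HP}. Related bounds on
partition terms appear in \cite{BvH}. Step~2 in the proof of
Theorem~\ref{thm:radial} is a subspace version of the Kadec--Pe\l czy\'nski
subsequence splitting argument \cite{KP}.

\begin{thebibliography}{99}

\bibitem{Adamczak} R.~Adamczak, \emph{On the Marchenko--Pastur and circular laws
for some classes of random matrices with dependent entries}, Electron. J.
Probab. \textbf{16} (2011).

\bibitem{BS} Z.~Bai and J.~W.~Silverstein, \emph{Spectral analysis of large
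dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem{BZ} Z.~Bai and W.~Zhou, \emph{Large sample covariance matrices without
independence structures in columns}, Statist. Sinica \textbf{18} (2008),
425--442.

\bibitem{Barvinok} A.~Barvinok, \emph{Polynomial time algorithms to approximate
permanents and mixed discriminants within a simply exponential factor}, Random
Structures Algorithms \textbf{14} (1999), 29--61.

\bibitem{BvH} T.~Brailovskaya and R.~van Handel, \emph{Universality and sharp
matrix concentration inequalities}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{ElKaroui} N.~El Karoui, \emph{Concentration of measure and spectra of
random matrices: applications to correlation matrices, elliptical distributions
and beyond}, Ann. Appl. Probab. \textbf{19} (2009), 2362--2405.

\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette, and Z.~Wang, \emph{Anisotropic local
law for non-separable sample covariance matrices}, arXiv:2602.17960 (2026).

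\bibitem{HP} R.~L.~Hudson and K.~R.~Parthasarathy, \emph{Quantum Ito's formula
and stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\bibitem{KP} M.~I.~Kadec and A.~Pe\l czy\'nski, \emph{Bases, lacunary sequences
and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21}
(1962), 161--176.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process},
Cambridge University Press, 2018.

\bibitem{LPJBT} D.~LeJeune, P.~Patil, H.~Javadi, R.~G.~Baraniuk, and
R.~J.~Tibshirani, \emph{Asymptotics of the sketched pseudoinverse},
arXiv:2211.03751 (2022).

\bibitem{MM} R.~Ma and T.~Misiakiewicz, \emph{The anisotropic local law for
sample covariance matrices under quadratic-form concentration},
arXiv:2609.09440 (2026).

\bibitem{MP} V.~A.~Marchenko and L.~A.~Pastur, \emph{Distribution of eigenvalues
for some sets of random matrices}, Math. USSR-Sb. \textbf{1} (1967), 457--483.

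\bibitem{PP} A.~Pajor and L.~Pastur, \emph{On the limiting empirical measure of
eigenvalues of the sum of rank one matrices with log-concave distribution},
Studia Math. \textbf{195} (2009), 11--29.

\bibitem{Xie} X.~Xie, \emph{Radial Marchenko--Pastur laws: projection
characterizations and rigidity}, arXiv:2609.08328 (2026).

\bibitem{Y14} P.~Yaskov, \emph{The universality principle for spectral
distributions of sample covariance matrices}, arXiv:1410.5190 (2014).

\bibitem{Y15} P.~Yaskov, \emph{The necessary and sufficient conditions in the
Marchenko--Pastur theorem}, arXiv:1511.02711 (2015).

\bibitem{Y16} P.~Yaskov, \emph{Necessary and sufficient conditions for the
Marchenko--Pastur theorem}, Electron. Commun. Probab. \textbf{21} (2016),
no.~73.

\bibitem{Y25} P.~Yaskov, \emph{On the spectrum of random Gram matrices of large
dimension in the case of partial dependence}, Uspekhi Mat. Nauk \textbf{80}
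(2025), no.~5, 105--174.

\end{thebibliography}

\end{document}
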